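\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title{Geodesic distance for right-invariant metrics on diffeomorphism groups: beyond the Sobolev scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geodesic distance of a right-invariant metric on the diffeomorphism group of an $n$-manifold is positive if the norm controls either the supremum or the divergence of a vector field. We ask whether these are the only reasons for positivity. They are for all Besov and Triebel--Lizorkin norms. This extends the Jerrard--Maor classification for $W^{s,p}$, and gives vanishing distance for some norms with one full derivative. They are also the only reasons for all Riemannian metrics under which multiplications and changes of coordinates are bounded, provided $n\ne2$. In particular, for $n\ge3$ the sufficient condition of Michor and Mumford is necessary. In general the answer is negative: in every dimension $n\ge2$ we construct a counterexample, which is Riemannian when $n=2$.
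\end{abstract}

\section{Introduction, preliminaries and main results}

A norm on the vector fields of a manifold assigns lengths to paths of diffeomorphisms, and so defines a right-invariant geodesic distance. Michor and Mumford \cite{MM05} found that this distance is identically zero for the $L^2$ norm, and positive for the $H(\dv)$ norm $(\int|u|^2+|\dv u|^2)^{1/2}$. Fractional Sobolev norms were treated in \cite{BBHM13,BBM13,BHP20,JM18}. The last open case was settled by Jerrard and Maor \cite{JM19}: on an $n$-manifold of bounded geometry, the $W^{s,p}$-distance vanishes exactly when $sp\le n$ and $s<1$. To our knowledge this is still the strongest result on the question; the later paper \cite{BM19} concerns the diameter.

The positivity proofs in these papers use one of two facts: the norm detects the motion of a single point, or it detects changes of volume. Here we study, for general norms, whether anything else can keep the distance positive.

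\paragraph{Setting}
Let $\M$ be a connected Riemannian manifold of dimension $n$ without boundary. Bounded geometry is not assumed. Let $\Gamma_c(T\M)$ be the space of smooth compactly supported vector fields, and $\Diff_0(\M)$ the identity component of the group of compactly supported diffeomorphisms. For a norm $\|\cdot\|$ on $\Gamma_c(T\M)$, set
\[
\dist(\vp_0,\vp_1)=\inf\int_0^1\|u_t\|\,dt,\qquad u_t=\pl_t\vp_t\circ\vp_t^{-1},
\]
where the infimum is over smooth paths from $\vp_0$ to $\vp_1$. We call $\nu(\vp)=\dist(\id,\vp)$ the \emph{cost} of $\vp$. Right-invariance gives $\nu(\vp^{-1})=\nu(\vp)$ and $\nu(\vp\psi)\le\nu(\vp)+\nu(\psi)$. The distance is \emph{positive} if $\nu(\vp)>0$ for all $\vp\neq\id$, and it \emph{vanishes} if $\nu\equiv0$ on $\Diff_0(\M)$.

\begin{definition}
A norm is \textbf{admissible} if it is $C^\infty$-continuous on the fields supported in any fixed compact set, and
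\[
\|fu\|\le C_f\|u\|,\qquad\|\vp_*u\|\le C_\vp\|u\|\qquad\text{for all }f\in C_c^\infty(\M),\ \vp\in\Diff_0(\M).
\]
It is \textbf{scalar} if the first bound also holds for smooth compactly supported sections $f$ of $\operatorname{End}(T\M)$. It \textbf{controls the supremum} if $\|fu\|_{L^\infty}\le C_f\|u\|$, and it \textbf{controls the divergence in $L^r$} if $\|\dv(fu)\|_{L^r}\le C_f\|u\|$, in both cases for all $f\in C_c^\infty(\M)$ and all $u$.
\end{definition}

We fix a chart identifying an open subset of $\M$ with $\R^n$. A norm is \emph{dominated by} a function space $X$ if $\|u\|\le C_K\|u\|_X$ for fields supported in any compact $K\subset\R^n$. It is \emph{of type $X$} if the reverse bounds hold as well. The usual Besov and Triebel--Lizorkin norms on $\M$ are scalar admissible norms of types $B^s_{p,q}$ and $F^s_{p,q}$, by \cite[Theorems 4.2.2 and 4.3.2]{Tri92}.

Apart from standard embeddings, we use only that $B^s_{p,q}=(L^p,W^{m,p})_{s/m,q}$ for $0<s<m$ \cite{BL76}. By the $J$-method this gives, for distinct powers of two $k_i\ge1$,
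\begin{equation}\label{eq:J}
\Big\|\sum_iu_i\Big\|_{B^s_{p,q}}\lesssim\Big\|\big(k_i^s\|u_i\|_{L^p}+k_i^{s-m}\|u_i\|_{W^{m,p}}\big)_i\Big\|_{\ell^q}.
\end{equation}

\paragraph{Main results}
The statement we test is the following dichotomy.
\begin{quote}
(D) The distance is positive if the norm controls the supremum or controls the divergence in $L^1$. Otherwise it vanishes.
\end{quote}
Its first half is known (Lemma~\ref{lem:pos}). We prove the second half in three settings.

\begin{theorem}\label{thm:besov}
Let $s\in\R$ and $1\le p,q\le\infty$. Consider a scalar admissible norm of type $B^s_{p,q}$, or of type $F^s_{p,q}$ with $p<\infty$. Then \textup{(D)} holds. The distance is positive for $s>\min\{1,n/p\}$ and vanishes for $s<\min\{1,n/p\}$. For $s=\min\{1,n/p\}$ it vanishes, except in the following cases, where it is positive:
\begin{enumerate}
\item $B^s_{p,q}$ with $s=n/p$ and $q=1$, or with $s=1$ and $q\le\min\{p,2\}$;
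\item $F^s_{p,q}$ with $s=1$, if $q\le2$ or $n=1$.
\end{enumerate}
\end{theorem}

Since $W^{s,p}=B^s_{p,p}$ for $0<s<1$, this contains the main theorem of \cite{JM19}. For $p>n\ge2$, the distance already vanishes for the norm of $B^1_{n,p}\subsetneq W^{n/p,p}$. So the restriction $s<1$ is not needed for vanishing. Theorem~\ref{thm:besov} will be deduced from a result about arbitrary norms.

\begin{theorem}\label{thm:weak}
Consider a scalar admissible norm. If $n\ge2$, assume that it is dominated by some $B^1_{p,q}$ with $1\le p<\infty$ and $q>\min\{p,2\}$; domination by a H\"older space $C^\alpha$, $\alpha<1$, is enough. Then the distance is positive if the norm controls the supremum, and vanishes otherwise.
\end{theorem}

For $n=1$ every admissible norm is scalar, so (D) always holds. For Riemannian metrics in dimension $n\ge3$, nothing beyond admissibility is needed.

\begin{theorem}\label{thm:riem}
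Consider an admissible norm induced by an inner product. Assume that $n\ge3$, or that $n=2$ and the norm is dominated by $H^1$. Then the distance is positive if the norm controls the divergence in $L^2$, and vanishes otherwise.
\end{theorem}

In coordinates $fu_j=\dv(x_jfu)-x_j\dv(fu)$. So the condition in Theorem~\ref{thm:riem} says that $\int_K|u|^2+|\dv u|^2\le C_K\|u\|^2$ for every compact $K$. For $n\ge3$, then, $H(\dv)$ is locally the weakest admissible Riemannian metric with positive distance.

The extra hypotheses in Theorems~\ref{thm:weak} and~\ref{thm:riem} cannot be dropped.

\begin{theorem}\label{thm:counter}
If $n\ge2$, there is a scalar admissible norm on $\Gamma_c(T\M)$ that controls neither the supremum nor the divergence in $L^1$, and whose distance is positive. For $n=2$ it is induced by an inner product.
\end{theorem}

Thus (D) holds for all admissible norms if and only if $n=1$, and for all admissible inner products if and only if $n\ne2$. We do not offer a replacement for (D) in the classes where it fails.

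The proofs of vanishing use displacement energy, as in \cite{BHP20,JM19}. For Theorem~\ref{thm:weak} we follow the scheme of splitting, squeezing and transporting from \cite{JM18,JM19}. There, fine strips are cheap to squeeze because $s<1$. For $s=1$ this fails, and we first make the Jacobian almost singular, acting on many scales at once. Theorem~\ref{thm:riem} needs a different construction, since a general inner product may be weak only near a sparse sequence of frequencies. We work at one such frequency, and collapse a cubical grid to a point by many simultaneous elementary collapses.

\section{Displacement energy}

Throughout, the norm is admissible. Finitely many images of any nonempty open set under $\Diff_0(\M)$ cover a given compact set, and changing the volume density replaces $\dv u$ by $\rho^{-1}\dv(\rho u)$. So control of the supremum or of the divergence follows from the corresponding Euclidean bound for fields supported in one open subset of the chart.

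\begin{lemma}[\cite{MM05,BBHM13}]\label{lem:pos}
If the norm controls the supremum, or the divergence in $L^1$, then the distance is positive.
\end{lemma}

\begin{proof}
Let $\vp_t$ join $\id$ to $\vp\ne\id$, and choose a small ball $V$ with $\vp(V)\cap V=\emptyset$. In the first case, the centre of $V$ must leave $V$, and its speed in $V$ is at most $C\|u_t\|$. In the second case, take $f\in C_c^\infty(V)$ with $\int f=1$. Then $\int_{\vp_t(V)}f$ goes from $1$ to $0$, and its derivative $\int_{\vp_t(V)}\dv(fu_t)$ is bounded by $C_f\|u_t\|$.
\end{proof}

The \textbf{displacement energy} of $U\subset\M$ is $E(U)=\inf\{\nu(\vp):\vp(U)\cap U=\emptyset\}$. The next statement is due to \cite{EP93,She17,BHP20}. We recall the argument, as our norms are more general.

\begin{proposition}\label{prop:disp}
The distance is either positive or vanishes. It vanishes if $E(U)=0$ for some nonempty open $U$.
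\end{proposition}

\begin{proof}
We have $\nu(a\vp a^{-1})\le C_a\nu(\vp)$. So $\{\nu=0\}$ is a normal subgroup of $\Diff_0(\M)$, which is simple \cite{Eps70,Thu74}. Moreover $\nu([a,b])\le(1+C_a)\nu(b)$, where $[a,b]=aba^{-1}b^{-1}$. Take non-commuting $a,b$ supported in $U$. If $\vp$ displaces $U$, then $[a,b]=[a,[b,\vp]]$. Hence $\nu([a,b])\le(1+C_a)(1+C_b)E(U)=0$.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $K\subset\R^n$ be compact. For $u$ supported in $K$ we have $\|G_*u\|\le C\|u\|$, uniformly for $G$ in a compact set of orientation-preserving affine maps.
\end{lemma}

\begin{proof}
The best constant $c_K(G)$ is finite, since $G$ agrees near $K$ with an element of $\Diff_0(\M)$. It is lower semicontinuous in $G$. By Baire's theorem it is bounded on some nonempty, relatively compact open set $\mathcal V$. For $H\in\mathcal V$ we have $c_K(G_0H)\le c_{\overline{\mathcal V}K}(G_0)\,c_K(H)$. Finitely many sets $G_0\mathcal V$ cover the given compact set.
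\end{proof}

\section{Proof of Theorems~\ref{thm:besov} and~\ref{thm:weak}}

Write points of $\R^n$ as $(x,y)\in\R\times\R^{n-1}$. Here and in Section~\ref{sec:riem}, $\chi\in C_c^\infty((-4,4)^n)$ equals $1$ on $[-3,3]^n$. Let $J=(-1,2)$. For $n\geq2$ and $f\in C_c^\infty(J)$, put
\[
\|f\|_\flat=\max_j\|\chi f(y_j)\,\pl_{y_j}\|,
\]
and let $\nu_\flat$ be the associated cost on $\Diff_0(J)$.

\begin{proposition}\label{prop:crit}
Let $n\ge2$. The distance vanishes if the following three conditions hold.
\begin{enumerate}
\item[(A)] For every $\rho>0$ there are $\xi\in C_c^\infty((-\rho,\rho)^n)$ with $\xi(0)=1$ and $\|\xi\pl_x\|$ arbitrarily small.
\item[(B)] $\|f\|_\flat\lesssim\|f\|_{B^1_{p,1}(\R)}$ for some $1\le p<\infty$.
\item[(C)] There are $g\in\Diff_0(J)$ with $\nu_\flat(g)+\int_0^1\sqrt{g'}$ arbitrarily small.
\end{enumerate}
\end{proposition}

\paragraph{General strategy of the proof:}
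Step I uses (B) and (C) to squeeze alternate intervals of a fine partition towards finitely many points. Step II uses (A) to transport the resulting thin tubes, which proves the proposition. Step III verifies (C) for Besov norms, and Step IV deduces the theorems.

\paragraph{Step I: squeezing}
For $a\in\{0,1\}$, let $L_a$ be the union of the intervals $[i/k,(i+1)/k]$ with $0\le i<k$ and $i\equiv a$ mod $2$. We claim that for every $\e>0$ there are $k$ and finite sets $Z_0,Z_1\subset J$ such that, for every $\lambda>0$, some $h_a\in\Diff_0(J)$ satisfies
\begin{equation}\label{eq:squeeze}
\nu_\flat(h_a)\le\e,\qquad h_a(L_a)\subset Z_a+[-\lambda,\lambda].
\end{equation}

First consider $N$ intervals $I$ with lengths in $(r/2,r]$, $r\le1$, whose concentric dilates $\frac32I$ are disjoint and lie in $J$. Let $c_I$ be their midpoints. Take $\omega\in C_c^\infty((-\frac34,\frac34))$ with $\omega(y)=-y$ for $|y|\le\frac12$. By (B) and \eqref{eq:J} with $m=2$, the field $\sum_I|I|\,\omega((y-c_I)/|I|)$ has norm $\lesssim(Nr)^{1/p}$. Its flow halves each $I$ in time $\log2$. We repeat this with the halved intervals, as in the second squeezing stage of \cite{JM19}. The intervals can thus be contracted towards their midpoints by any factor, by a map supported in $\bigcup\frac32I$, at cost
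\begin{equation}\label{eq:small}
\lesssim\sum_{j\ge0}(2^{-j}Nr)^{1/p}\lesssim(Nr)^{1/p}.
\end{equation}

Now let $0<\delta<1$, and take $g$ from (C) with $\nu_\flat(g)+\int_0^1\sqrt{g'}\le\delta$. Choose $k\geq2$ so large that $g'$ varies by a factor of at most $2$ on intervals of length $2/k$. Call an interval $I$ of $L_a$ \emph{short} if $|g(I)|\le\delta/k$, and \emph{long} otherwise. We define $h_a$ in three stages.

On a long interval $g'\ge\delta/2$, so the long intervals have total length at most $\sqrt{2\delta}$. We first contract them. By \eqref{eq:small} this costs $\lesssim\delta^{1/(2p)}$, and it does not move the short intervals. We then apply $g$.

Finally we contract the images of the short intervals. By the choice of $k$ we have $\frac32g(I)\subset g(2I)$, and the intervals $2I$ have disjoint interiors, so these contractions move no other $g(I')$. For each $j\ge0$, at most $k$ images have length in $(2^{-j-1}\delta/k,\,2^{-j}\delta/k]$. By \eqref{eq:small}, this stage costs $\lesssim\sum_j(2^{-j}\delta)^{1/p}\lesssim\delta^{1/p}$.

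For small $\delta$ we obtain \eqref{eq:squeeze}. The set $Z_a$ consists of the points $g(c_I)$ for long $I$ and $c_{g(I)}$ for short $I$, so it does not depend on $\lambda$.

\paragraph{Step II: transporting the squeezed tubes}
This step is that of \cite{JM19}, modified so that $\xi$ may change sign. For $\mathbf a\in\{0,1\}^{n-1}$, let $L_{\mathbf a}=\prod_jL_{a_j}$ and $Z_{\mathbf a}=\prod_jZ_{a_j}$. The sets $L_{\mathbf a}$ cover $[0,1]^{n-1}$.

Choose $\rho<2^{-n-2}$ so that the cubes $z+(-\rho,\rho)^{n-1}$, $z\in Z_{\mathbf a}$, are disjoint. By (A), choose $\xi$ supported in $(-\rho,\rho)^n$ with $\xi(0)=2$ and $\#Z_{\mathbf a}\cdot\|\xi\pl_x\|\le\e$. Then choose $\lambda$ so that $\xi\ge1$ on $[-\lambda,\lambda]^n$.

Take $h_0,h_1$ as in \eqref{eq:squeeze}. Lifting paths from $\id$ to $h_{a_j}$ by $f\mapsto\chi f(y_j)\pl_{y_j}$ gives a map $\Psi_{\mathbf a}$ of cost at most $n\e$. On $[-3,3]^n$ it equals $(x,h_{a_1}(y_1),\dots,h_{a_{n-1}}(y_{n-1}))$. Let $\Theta_{\mathbf a}$ be the time-one map of
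\[
v_t=\sum_{z\in Z_{\mathbf a}}\xi(x-t,y-z)\,\pl_x .
\]
It is supported in $(-3,3)^n$, it preserves $y$, and $\nu(\Theta_{\mathbf a})\lesssim\e$ by Lemma~\ref{lem:affine}.

A point starting at $x=x_0$ does not move before time $x_0-\rho$, and after that time $v_t=0$ on $\{x\le x_0-2\rho\}$. So no point moves backwards by more than $2\rho$. If $y\in Z_{\mathbf a}+[-\lambda,\lambda]^{n-1}$, the speed is at least $1$ for $t\le x\le t+\lambda$. So a point with such a $y$ and with $x_0>0$ ends in $\{x>1\}$.

Hence $\Phi_{\mathbf a}=\Psi_{\mathbf a}^{-1}\Theta_{\mathbf a}\Psi_{\mathbf a}$ preserves $[-3,3]^n$. On this cube it preserves $y$, decreases $x$ by at most $2\rho$, and sends $\{x>0,\ y\in L_{\mathbf a}\}$ into $\{x>1\}$. In the composition of all $2^{n-1}$ maps $\Phi_{\mathbf a}$, the backward motions add up to at most $\frac14$. The composition therefore sends $U=(\frac13,\frac23)\times(0,1)^{n-1}$ into $\{x>\frac34\}$, at cost $\lesssim\e$. So $E(U)=0$, and Proposition~\ref{prop:crit} follows from Proposition~\ref{prop:disp}.

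\paragraph{Step III: almost singular maps of small cost}

\begin{lemma}\label{lem:sing}
Let $1\le p<\infty$ and $q>\min\{p,2\}$. For every $\delta>0$, there is a path in $\Diff_0(J)$ of $B^1_{p,q}(\R)$-length at most $\delta$ from $\id$ to a map $g$ with $\int_0^1\sqrt{g'}\le\delta$.
\end{lemma}

\begin{proof}
Fix $\phi\in C^\infty(\R)$ supported in $[0,1]$, positive on $(0,\frac12)$ and negative on $(\frac12,1)$, with $|\phi'|\le\frac12$. Put $\phi_k(y)=k^{-1}\sum_{i=0}^{k-1}\phi(ky-i)$.

\emph{The case $q>p$.} The time-$T$ map $g_T$ of $\phi$ contracts each interval $[\gamma,1-\gamma]$ towards $\frac12$ as $T\to\infty$. By Cauchy--Schwarz,
\[
\int_0^1\sqrt{g_T'}\le\sqrt{2\gamma}+|g_T([\gamma,1-\gamma])|^{1/2}.
\]
So we can fix $T$ with $\int_0^1\sqrt{g_T'}\le\delta$. Let $N$ be a power of two and $k_i=2^iN$. Let $f$ equal $\phi_{k_i}$ on $[\frac{i-1}N,\frac iN]$ for $1\le i\le N$, and $0$ elsewhere. The time-$T$ map $g$ of $f$ consists of rescaled copies of $g_T$, so $\int_0^1\sqrt{g'}\le\delta$. By \eqref{eq:J}, the length of the path is $\lesssim TN^{1/q-1/p}$, which tends to $0$.

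\emph{The case $q>2$.} We build a map whose derivative resembles a Riesz product; its near-singularity is the effect behind Kakutani's theorem \cite{Kak48}. Fix $\sigma>0$, let $N>\sigma$ and $\gamma=\sqrt{\sigma/N}$. For powers of two $k_1<\dots<k_N$, to be chosen successively, and for $t\in[0,1]$, set
\[
\psi^i_t=\id+t\gamma\phi_{k_i},\qquad\Gamma^0_t=\id,\qquad\Gamma^i_t=\Gamma^{i-1}_t\circ\psi^i_t .
\]
As $k_i\to\infty$, $\psi_t^i\to\id$ uniformly. By periodic averaging, for each real $r$ and uniformly in $t$,
\[
\int_0^1\big((\Gamma_t^i)'\big)^r\longrightarrow\int_0^1\big((\Gamma_t^{i-1})'\big)^r\cdot\int_0^1(1+t\gamma\phi')^r .
\]
Since $\int\phi'=0$, the last factor is at most $1+C\gamma^2$ for $r=1\pm p$. It is at most $1-c\gamma^2$ for $r=\frac12$ and $t=1$. If each $k_i$ is large enough, then
\begin{equation}\label{eq:moments}
\int_0^1\big((\Gamma_t^i)'\big)^{1\pm p}\le e^{2C\sigma}\quad\text{for all }i,t,\qquad\int_0^1\sqrt{(\Gamma_1^N)'}\le e^{-c\sigma/2}.
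\end{equation}

The velocity field of $\Gamma^N_t$ is $\sum_iu_i$, where $u_i=(\Gamma^{i-1}_t)_*w_i$ and $w_i=\gamma\phi_{k_i}\circ(\psi^i_t)^{-1}$. We have $|w_i^{(j)}|\lesssim\gamma k_i^{j-1}$ for $j\le2$. With $\Gamma=\Gamma_t^{i-1}$,
\[
u_i\circ\Gamma=\Gamma'w_i,\qquad u_i'\circ\Gamma=O(1),\qquad u_i''\circ\Gamma=w_i''/\Gamma'+O(1),
\]
where the $O(1)$ terms are bounded independently of $k_i$ and $t$. Changing variables and using \eqref{eq:moments}, we get for $k_i$ large
\[
k_i\|u_i\|_{L^p}+k_i^{-1}\|u_i\|_{W^{2,p}}\le C(\sigma,p)\,\gamma .
\]
By \eqref{eq:J}, the path has length $\lesssim C(\sigma,p)\sqrt\sigma\,N^{1/q-1/2}$. Take $g=\Gamma_1^N$, with $\sigma$ large and then $N$ large.
\end{proof}

\paragraph{Step IV: conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:pos}, we may assume that the supremum is not controlled. Then there are fields $u_j$ and a convergent sequence of points $x_j$ with $|u_j(x_j)|\ge1$ and $\|u_j\|\to0$. Move the limit point to $0$ by a fixed diffeomorphism, multiply by a fixed cutoff, and translate $x_j$ to $0$ (Lemma~\ref{lem:affine}). Since the norm is scalar, we may keep only the largest component at $0$ and point it along $\pl_x$. This gives (A).

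If $n=1$, the time-one map of $\xi(x-t)\pl_x$ sends $0$ to $1$, and so displaces $(0,1)$. Thus $E((0,1))=0$; this is the argument of \cite{BHP20}.

If $n\ge2$, the map $f\mapsto\chi f(y_j)$ is bounded from $B^1_{p,q}(\R)$ to $B^1_{p,q}(\R^n)$, by interpolation. So $\|f\|_\flat\lesssim\|f\|_{B^1_{p,q}}$. This gives (B), and Lemma~\ref{lem:sing} gives (C).

For the remark on $C^\alpha$, note that $B^1_{p,\infty}\subset C^{1-n/p}$ for $p>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:besov}]
Write $X$ for the space in question. We use the following embeddings \cite{Tri83,ST95}:
\begin{itemize}
\item $X\subset L^\infty$ if $s>n/p$. The same holds for $B^{n/p}_{p,1}$ and $F^n_{1,q}$.
\item $X\subset W^{1,p}$ if $s>1$. For $p<\infty$, the same holds for $B^1_{p,q}$ with $q\le\min\{p,2\}$ and for $F^1_{p,q}$ with $q\le2$.
\end{itemize}
These cover all the cases claimed to be positive. In the other cases we check the hypotheses of Theorem~\ref{thm:weak}.

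\emph{The supremum is not controlled.} We have $B^n_{1,r}\subset X$ for some $r>1$. If $s<n/p$, any $r$ will do. For $B^{n/p}_{p,q}$ take $r=q$. For $F^{n/p}_{p,q}$ we have $p>1$, and we take $r=p$ by Franke's embedding \cite{Fra86}. Let $\theta\in C_c^\infty(\R^n)$ with $\theta(0)=1$. The function $N^{-1}\sum_{j=1}^N\theta(2^j\cdot)$ equals $1$ at $0$, and by \eqref{eq:J} its $B^n_{1,r}$ norm is $\lesssim N^{1/r-1}$.

\emph{Domination, for $n\geq2$.} If $s<1$, the norm is dominated by $C^\alpha$ for any $\alpha\in(\max\{s,0\},1)$. If $s=1$, then $p\le n$. In the Besov case $q>\min\{p,2\}$, as required. For $F^1_{p,q}$ with $q>2$, choose a finite $q'\in(2,q]$ and put $r=\max\{p,q'\}$. Then $B^1_{r,q'}\subset F^1_{r,q'}$, and the latter embeds in $F^1_{p,q}$ for functions supported in a fixed compact set.
\end{proof}

\section{Proof of Theorem~\ref{thm:riem}}\label{sec:riem}

\paragraph{General strategy of the proof:}
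Step I attaches a symbol $b$ to the inner product, and shows that the divergence is controlled unless $\liminf_{r\to\infty}b(r)/r=0$. In that case we collapse the unit cube using only fields of frequency about $k$, at cost $\lesssim b(k)/k$. Step II constructs the collapse combinatorially, and Step III realizes it by flows.

\paragraph{Step I: the symbol}
Extend the inner product to a Hermitian one on complex fields. For $\zeta\in\R^n$ and $v\in\mathbb C^n$, let
\[
A(\zeta,v)=\|\chi e^{i\zeta\cdot x}v\|,\qquad b(r)=A(re_1,e_1)>0 ,
\]
where $x$ now denotes a point of $\R^n$.

Let $u$ be supported in $Q=(-2,2)^n$. Let $\tilde u$ be its $8\Z^n$-periodic extension, with Fourier coefficients $\hat u_\zeta$, $\zeta\in\frac\pi4\Z^n$. For $h\in[-4,4]^n$, the field $\chi\tilde u(\cdot-h)$ is $\chi$ times a sum of boundedly many translates of $u$. For $h\in[-1,1]^n$ it equals $u(\cdot-h)$. By Lemma~\ref{lem:affine} and orthogonality in $h$,
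\begin{equation}\label{eq:diag}
\|u\|^2\approx8^{-n}\int_{[-4,4]^n}\|\chi\tilde u(\cdot-h)\|^2\,dh=\sum_\zeta A(\zeta,\hat u_\zeta)^2 .
\end{equation}

For $G$ in a compact subset of $GL^+(n)$, we claim that
\begin{equation}\label{eq:G}
A(G^{-T}\zeta,Gv)\lesssim A(\zeta,v).
\end{equation}
Indeed, $w=G_*(\chi e^{i\zeta\cdot x}v)$ equals $e^{iG^{-T}\zeta\cdot x}Gv$ on a ball $B$ about $0$ that does not depend on $G$. Write $\chi=\sum_jf_j$, a finite sum with $f_j\in C_c^\infty(h_j+B)$. Then $\chi e^{iG^{-T}\zeta\cdot x}Gv$ is a sum of unimodular multiples of the fields $f_jw(\cdot-h_j)$, and \eqref{eq:G} follows.

We apply \eqref{eq:G} to four kinds of matrices.
\begin{itemize}
\item Rotations reduce any $\zeta$ to $|\zeta|e_1$.
\item The shear $G=I+e_je_1^T$, $j\ne1$, gives $A(re_1,e_1+e_j)\lesssim b(r)$. Hence $A(re_1,v)\lesssim b(r)|v|$.
\item For $G=\operatorname{diag}(1,2,\dots,2)$ we have $2v-Gv=v_1e_1$. Hence $|v_1|b(r)\lesssim A(re_1,v)$.
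\item Dilations give $b(r')\lesssim b(r)$ for $r'/r\in[\frac12,2]$.
\end{itemize}
So there is an integer $m\ge1$ such that, for $\zeta\ne0$ and $r,k>0$,
\begin{equation}\label{eq:symbol}
b(|\zeta|)\frac{|v\cdot\zeta|}{|\zeta|}\lesssim A(\zeta,v)\lesssim b(|\zeta|)|v|,\qquad b(r)\lesssim\max\Big\{\frac rk,\frac kr\Big\}^mb(k).
\end{equation}

If $\liminf_{r\to\infty}b(r)/r>0$, then \eqref{eq:diag} and \eqref{eq:symbol} give $\|\dv u\|_{L^2}\lesssim\|u\|$ for $u$ supported in $Q$. The norm then controls the divergence in $L^2$, and the distance is positive. It remains to prove that the distance vanishes when
\begin{equation}\label{eq:dip}
\liminf_{r\to\infty}b(r)/r=0 .
\end{equation}

Let $\phi\in C_c^\infty(\R^n;\R^n)$ have vanishing moments of all orders less than $m$. For large $k$ and any $Z\subset\Z^n\cap[0,k]^n$, we claim that
\begin{equation}\label{eq:onescale}
u=\sum_{z\in Z}k^{-1}\phi(kx-z)\qquad\text{satisfies}\qquad\|u\|\le C_\phi\frac{b(k)}k\Big(\frac{\#Z}{k^n}\Big)^{1/2}.
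\end{equation}
The moment conditions allow us to write $\phi=\sum_{|\alpha|=m}\pl^\alpha\phi_\alpha$ with $\phi_\alpha\in C_c^\infty$. Then $u=k^{-m}\sum_\alpha\pl^\alpha U_\alpha$, where $U_\alpha=\sum_zk^{-1}\phi_\alpha(kx-z)$. In particular $\hat u_0=0$. By \eqref{eq:diag} and \eqref{eq:symbol},
\[
\|u\|\lesssim b(k)\Big(k^{-m}\|\nabla^mu\|_{L^2}+\sum_\alpha\|U_\alpha\|_{L^2}\Big).
\]
The translates have bounded overlap, and \eqref{eq:onescale} follows.

\paragraph{Step II: collapsing a grid in parallel}
We use the elementary collapses of Whitehead \cite{Whi39}. A \emph{cell} is a product of $n$ factors of the form $\{a\}$ or $[a,a+1]$, with $a\in\Z$. A \emph{complex} is a finite family of cells that contains all faces of its members.

A pair $(\tau,\sigma)$ in a complex $K$ is \emph{free} if $\sigma$ is the only cell of $K$ properly containing $\tau$. It is enough to check this among cells of dimension $\dim\tau+1$. The \emph{dimension} of the pair is $\dim\sigma=\dim\tau+1$. Removing a free pair leaves a complex, in which free pairs disjoint from it are still free.

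A \emph{round} of size $N$ removes $N$ disjoint free pairs, and has \emph{weight} $\sqrt N$. Let $W(k)$ be the least total weight of a sequence of rounds that reduces the complex of all cells in $[0,k]^n$ to the vertex $0$. Collapsing one direction at a time shows that $W(k)<\infty$.

\begin{lemma}\label{lem:collapse}
If $n\ge3$, there is an odd $l\geq3$ such that $W(k)\lesssim k^{n/2}$ for $k=1,l,l^2,\dots$.
\end{lemma}

\begin{proof}
We show that for every odd $l\ge3$,
\begin{equation}\label{eq:rec}
W(lk)\le n^2l\,W(k)+C_{n,l}\,k^{n/2}.
\end{equation}
Since $n\ge3$, we can then choose $l$ with $n^2l\le\frac12l^{n/2}$, and the lemma follows by induction.

Take an optimal sequence of rounds for $[0,k]^n$. Split each round by dimension, and reorder the pieces into \emph{phases} $d=n,n-1,\dots,1$, where phase $d$ removes the pairs of dimension $d$ in their original order. All pairs are still free when removed, because a cell properly containing the lower member of a $d$-dimensional pair belongs to a pair of dimension at least $d$. The total weight is now at most $nW(k)$. Dilate by $l$, and call the dilated cells \emph{big}. We will imitate each phase on the unit cells of $[0,lk]^n$.

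An \emph{inner cell} of a big $d$-cell $S$ is a unit cell whose relative interior lies in that of $S$. We label it by $z\in\{1-l,\dots,l-1\}^d$, twice the position of its centre relative to the centre of $S$. Even entries correspond to intervals, and odd entries to points. The cell $z=0$ is the \emph{central cell} of $S$, and the cells on the coordinate axes form its \emph{cross}.

For $z\ne0$, let $i$ be the first index with $z_i\ne0$. If $z_i$ is odd, match $z$ with $z+\operatorname{sgn}(z_i)e_i$. This matches all non-central inner cells, and it matches cells of the cross with one another. We need the following fact.
\begin{quote}
$(*)$ Suppose that the central cell of $S$, and all inner cells of the big cells properly containing $S$, have been removed. Then the matched pairs of $S$ can be removed one at a time.
\end{quote}
To see this, order the pairs by decreasing $i$, then by decreasing dimension, then by increasing $|z_i|$. Let $z$ be the lower member of a pair. An inner cell of one higher dimension containing $z$ is obtained by changing an odd entry by $\pm1$. If $|z_i|$ increases, we get the partner of $z$. If $|z_i|$ decreases, we get the central cell, or a cell with larger first index, or the upper member of the preceding pair in the same row. If a later entry changes, we get the lower member of a pair with the same $i$ and higher dimension. So every such cell other than the partner is already gone. It does no harm if some matched pairs were removed beforehand.

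At the start of phase $d$, the unit cells present are, by induction, the inner cells of the big cells present. We proceed in two stages.

\emph{Drilling.} Let $(T,S)$ be a big pair of phase $d$, with $T$ the face $z_1=-l$ of $S$, say. Remove the central cell of $T$ together with the cell $(1-l)e_1$ of $S$. Continue along this arm of the cross with the pairs $((2-l)e_1,(3-l)e_1),\dots,(-e_1,0)$. Then remove the other arms from the centre outwards. This removes the central cell of $T$ and the cross of $S$, in at most $nl$ steps.

We drill all pairs of a big round simultaneously, and take the big rounds in order. The first unit pair is free: a unit $d$-cell containing the central cell of $T$ lies on the cross of a big $d$-cell containing $T$, and all of these other than $S$ have been removed or drilled earlier. The later pairs are free because no big cell properly containing $S$ remains. Summed over all phases, the weight of the drilling is at most $nl\cdot nW(k)$.

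\emph{Hollowing.} When all the drilling of phase $d$ is done, apply $(*)$ simultaneously in all the cells $S$ of this phase, and then simultaneously in all the cells $T$. This takes at most $2(2l)^n$ rounds, each of size at most $(2k+1)^n$. What remains is the set of inner cells of the big cells left after phase $d$.

Adding the weights gives \eqref{eq:rec}.
\end{proof}

\paragraph{Step III: realizing a collapse by flows}
Distances in this step are taken in the maximum norm. Let $\eta=1/20$. Let $\mathcal N(K)$ be the open $\eta$-neighbourhood of the union of the cells of $K$, and $\mathcal N(\sigma)$ that of a cell $\sigma$. Up to a symmetry of the lattice, every pair has the form
\[
\sigma=[0,1]^d\times\{0\}^{n-d},\qquad\tau=\{0\}\times[0,1]^{d-1}\times\{0\}^{n-d}.
\]

\begin{lemma}\label{lem:realize}
There are smooth fields $P,Y$ supported in $(-4,4)^n$, with vanishing moments of all orders less than $m$, and with the following property. Whenever $(\tau,\sigma)$ is free in a complex $K$, the time-one map of $P$ followed by that of $Y$ sends $\mathcal N(K)$ into $\mathcal N(K')$, where $K'=K\setminus\{\tau,\sigma\}$.
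\end{lemma}

\begin{proof}
We first ignore the moments. Let $P=fe_1$, where $f\ge0$ is supported in
\[
D=(-2\eta,1-2\eta)\times(2\eta,1-2\eta)^{d-1}\times(-2\eta,2\eta)^{n-d}
\]
and equals $1$ on $[-\eta,1-3\eta]\times[3\eta,1-3\eta]^{d-1}\times[-\eta,\eta]^{n-d}$. Any cell within distance $\eta$ of a point of $D$ contains $\tau$. Since the pair is free, $\mathcal N(K)\cap D\subset\mathcal N(\sigma)$. So the points of $\mathcal N(K)\setminus\mathcal N(\sigma)$, which lie in $\mathcal N(K')$, are not moved by $P$.

A point of $\mathcal N(\sigma)$ stays in $\mathcal N(\sigma)$, and ends within distance $3\eta$ of a facet of $\sigma$ other than $\tau$. Indeed, either $x_j\notin[3\eta,1-3\eta]$ for some $2\le j\le d$, or the point is pushed to $x_1\ge1-3\eta$. These facets belong to $K'$.

Let $Y=-\lambda\theta\sum_j\sin(2\pi x_j)e_j$, where $\theta\ge0$ is supported in $(-1,2)^n$ and equals $1$ on $\mathcal N(\sigma)$. Along the flow of $Y$, each coordinate moves monotonically towards the nearest integer, and half-integers are fixed. So the $\eta$-neighbourhood of every cell is mapped into itself. For a large constant $\lambda$, the points of $\mathcal N(\sigma)$ within distance $3\eta$ of a cell are brought to distance less than $\eta$ from it. This gives the required inclusion.

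To cancel the moments, add to $P$ and $Y$ suitable fields supported in the open $\eta$-neighbourhood of the vertex $-3e_1$. This neighbourhood misses the supports above, and it is either contained in $\mathcal N(K')$ or disjoint from it. So the inclusion is unaffected.
\end{proof}

\paragraph{Step IV: conclusion of the proof}
Assume \eqref{eq:dip}, and first let $n\ge3$. By \eqref{eq:symbol}, $b(k)/k\to0$ along a sequence of powers $k$ of $l$.

Split a round of size $N$ into boundedly many classes, so that the pairs in one class are translates of each other by vectors of $10\Z^n$. Within a class, the fields of Lemma~\ref{lem:realize} have disjoint supports. The class is therefore realized by flowing along the sum of the fields $P$, and then along the sum of the fields $Y$. After rescaling space by $1/k$, \eqref{eq:onescale} bounds the cost of the round by $C\,\frac{b(k)}k\,k^{-n/2}\sqrt N$.

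By Lemma~\ref{lem:collapse}, we obtain a map of cost $\lesssim b(k)/k$ that sends $[0,1]^n$ into $(-\eta/k,\eta/k)^n$. Hence $E((\frac12,1)^n)=0$, and the distance vanishes.

Now let $n=2$, with the norm dominated by $H^1$. We use Proposition~\ref{prop:crit}. Condition (A) holds because points have zero $H^1(\R^2)$-capacity, and (B) holds because $B^1_{2,1}\subset H^1$. For (C), let $f_k(y)=k^{-1}\theta(y)\sin(2\pi ky)$, where $k$ is an integer and $\theta\in C_c^\infty(J)$ equals $1$ on $[0,1]$. Let $g$ be the time-$T$ map of $f_k$. As in Lemma~\ref{lem:sing}, $\int_0^1\sqrt{g'}$ is independent of $k$ and tends to $0$ as $T\to\infty$. By \eqref{eq:symbol}, $\nu_\flat(g)\lesssim Tb(k)/k$, which for fixed $T$ can be made arbitrarily small. This proves Theorem~\ref{thm:riem}.

\section{Proof of Theorem~\ref{thm:counter}}

\paragraph{General strategy of the proof:}
The norm will be weak only near a very sparse sequence of frequencies $k_i$. We show that each frequency can compress most of the mass only by a factor that does not depend on $k_i$, and can move it only by a correspondingly bounded multiple of $1/k_i$. The proof estimates a logarithmic quantity along trajectories, in the spirit of Crippa and De Lellis \cite{CDL08}.

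\paragraph{Step I: the norm}
Define recursively, for $i\ge1$,
\[
R_i=\exp\Big(2\sum_{j<i}T_j\Big),\qquad T_i=\exp(4^iR_i),\qquad k_i=2^iT_ik_{i-1},\qquad k_0=1 .
\]
Then $k_i\ge4^i$, and
\begin{equation}\label{eq:sparse}
\sum_{j>i}T_j/k_j\le1/k_i\qquad\text{for all }i\ge0 .
\end{equation}
Set
\[
[v]_k^n=\sum_{j=0}^3k^{n(1-j)}\|\nabla^jv\|_{L^n(\M)}^n,\qquad\|u\|^n=\inf\sum_{i\geq1}2^{-in}[v_i]_{k_i}^n ,
\]
where the infimum is over finite decompositions $u=\sum_iv_i$ in $\Gamma_c(T\M)$.

This is a quotient seminorm, so it is Hilbertian when $n=2$. It is a norm, since $\|u\|_{L^n}\le\sum_i2^ik_i^{-1}\|u\|\le\|u\|$. It is continuous, since $\|u\|\le[u]_{k_1}$. Multiplications and push-forwards are bounded for $[\cdot]_k$ uniformly in $k\ge1$, so the norm is admissible and scalar.

In the chart, the fields $\chi(k_ix)e_1$ and $k_i^{-1}\chi(x)\sin(k_ix_1)e_1$ are bounded in $[\cdot]_{k_i}$, so their norms are $O(2^{-i})$. Thus neither the supremum nor the divergence in $L^1$ is controlled.

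\paragraph{Step II: stopping the trajectories}
Let $\vp_t$ be a path from $\id$ of length less than $\delta$. We can write its velocity field as a finite sum $u_t=\sum_iv_{i,t}$, continuous in $t$, with
\begin{equation}\label{eq:budget}
\int_0^1[v_{i,t}]_{k_i}\,dt\le2^i\delta\qquad\text{for all }i .
\end{equation}
To do so, glue nearly optimal decompositions with a fine partition of unity in $t$, and add the small error to $v_{1,t}$.

From now on we work in the chart. Let
\[
G_{i,t}(x)=\sup_{|x'-x|\le1/k_i}\big(|\nabla v_{i,t}|+k_i|v_{i,t}|\big)(x').
\]
Treating the cases $|x-x'|\le1/k_i$ and $|x-x'|>1/k_i$ separately, we see that
\begin{equation}\label{eq:lip}
|v_{i,t}|\le G_{i,t}/k_i,\qquad|v_{i,t}(x)-v_{i,t}(x')|\le|x-x'|\big(G_{i,t}(x)+G_{i,t}(x')\big).
\end{equation}
Let $B$ range over the cubes of a grid of side $1/k_i$ that meet $[-1,2]^n$. The embedding $W^{3,n}\subset C^1$ on cubes, rescaled, gives
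\begin{equation}\label{eq:sob}
\sum_B\Big(k_i^{-1}\sup_BG_{i,t}\Big)^n\lesssim[v_{i,t}]_{k_i}^n .
\end{equation}

For $x\in[0,1]^n$, put $\Lambda_i(t,x)=1+\int_0^tG_{i,s}(\vp_s(x))\,ds$. We stop following $x$ as soon as $\Lambda_i=T_i$ for some $i$. Let $S_t$ be the set of points not stopped by time $t$. By \eqref{eq:lip} and \eqref{eq:sparse},
\begin{equation}\label{eq:stay}
|\vp_t(x)-x|\le\sum_{i\ge1}T_i/k_i\le1\qquad\text{for }x\in S_t .
\end{equation}
In particular, trajectories remain in $[-1,2]^n$ until they are stopped.

\paragraph{Step III: few trajectories are stopped}
Fix $i$, and let $x,x'\in S_t$. Apply the second bound in \eqref{eq:lip} to the fields $v_j$ with $j<i$, and the first to those with $j\ge i$. Gronwall's inequality, run backwards from time $t$, together with \eqref{eq:sparse}, gives
\[
|x-x'|\le R_i\Big(|\vp_t(x)-\vp_t(x')|+\frac{\Lambda_i(t,x)+\Lambda_i(t,x')+2}{k_i}\Big).
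\]

Let $S_{t,B}=S_t\cap\vp_t^{-1}(B)$, and let $\mu_B$ be its measure. For $L\ge1$, the set $\{x\in S_{t,B}:\Lambda_i(t,x)\le L\}$ has diameter $\lesssim R_iL/k_i$. For $L<1$ it is empty. Since $n>1$, it follows that
\[
\int_{S_{t,B}}\frac{dx}{\Lambda_i}\le\int_0^\infty\min\Big\{\mu_B,\Big(\frac{CR_i}{k_i\,r}\Big)^n\Big\}\,dr\lesssim\frac{R_i}{k_i}\,\mu_B^{1-1/n}.
\]
By H\"older's inequality, \eqref{eq:sob} and $\sum_B\mu_B\le1$,
\[
\int_{S_t}\pl_t\log\Lambda_i\,dx\lesssim R_i\sum_B\Big(k_i^{-1}\sup_BG_{i,t}\Big)\mu_B^{1-1/n}\lesssim R_i\,[v_{i,t}]_{k_i}.
\]
Integrate in $t$ and use \eqref{eq:budget}. The points stopped because $\Lambda_i$ reached $T_i$ have measure
\[
\lesssim\frac{2^iR_i\,\delta}{\log T_i}=2^{-i}\delta ,
\]
with a constant independent of $i$ and of the path.

\paragraph{Step IV: conclusion of the proof}
Summing over $i$, we find $\delta_0>0$ such that $S_1\ne\emptyset$ whenever $\delta\le\delta_0$. By \eqref{eq:stay}, a diffeomorphism in $\Diff_0(\M)$ that translates $[0,1]^n$ by $2e_1$ has cost at least $\delta_0$. So the distance does not vanish, and by Proposition~\ref{prop:disp} it is positive. This proves Theorem~\ref{thm:counter}.

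\end{document}
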